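\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\fa}{\forall}
\newcommand{\ex}{\exists}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\red}{\mathrel{\triangleright}}
\newcommand{\hd}{\rightsquigarrow}
\newcommand{\Null}{\mathit{Null}}
\newcommand{\Pred}{\mathit{Pred}}
\newcommand{\fst}{\mathit{fst}}
\newcommand{\snd}{\mathit{snd}}
\newcommand{\HAmod}{\ensuremath{\mathrm{HA}_{\lra}}}
\newcommand{\HApred}{\ensuremath{\mathrm{HA}_{\Pred}}}

\begin{document}
\title{Arithmetic modulo without candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short predicative proof that Dowek and Werner's presentation
of arithmetic by rewrite rules is conservative over Heyting arithmetic
and strongly normalizing.
\end{abstract}

A cut free proof that uses no hypothesis ends with an introduction.
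Axioms destroy this property, and deduction modulo \cite{DHK,DW}
recovers it by turning them into rewrite rules. For each theory, two
things must then be shown: that the rules prove the intended theorems
and no others, and that proof reduction terminates modulo these rules.
Dowek and Werner \cite{DWHA} have shown both for a presentation of
arithmetic called \HAmod.

Their proof of conservativity goes through three intermediate theories
and uses the completeness theorem for Heyting-valued models. Their proof
of termination applies the pre-model theorem of \cite{DW}. Classes range
over families of reducibility candidates, and the predicate $N$, ``to be
a natural number'', is interpreted by a fixpoint, because it occurs in
its own rewrite rule. Dowek has since reduced the domain of individuals
to one point \cite{Spec} and replaced the candidates by abstract truth
values \cite{TVA}. These constructions are short once the pre-model
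theorem is granted, but they are impredicative. The predicative proof
of \cite{DWHA} is much longer. It builds special candidates for equality
and for each ``Peano pair'' of proof-terms, and it still needs a
fixpoint.

The goal of this paper is to prove the same results, for the same
theory, predicatively and with no model, no quantification over
candidates and no fixpoint. Each result rests on one observation. For
conservativity, a derivation mentions finitely many class symbols, so a
quantifier over classes can be read as a finite conjunction or
disjunction. For termination, if only well-typed terms are considered,
we can declare \emph{every} strongly normalizing proof of $N(t)$ or of
$t = u$ to be reducible. One induction (Proposition~\ref{key}) shows
that this choice agrees with the rewrite rules. The rest is the usual
argument for first-order logic, which we give in full and which takes
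the place of the pre-model theorem.

That argument is due to Tait \cite{Tait} and Prawitz \cite{Prawitz}, and
we organize it around head expansion, as in \cite{JM}. The idea of
analyzing a proof about a generic class, and only then substituting an
actual class in it, comes from Buchholz's $\Omega$-rule \cite{Buchholz}.
It has been applied to parameter-free fragments of system F by
Altenkirch and Coquand \cite{AC}, by Aehlig \cite{Aehlig} and, for strong
normalization, by Akiyoshi and Terui \cite{AT}. These fragments are
stratified, and they have no type that, like $N$, occurs in its own
definition. Restricting attention to the finitely many classes used in a
derivation is a familiar device in the study of predicative class
theories. Besides weakening and substitution in natural deduction, we
quote only two general facts: orthogonal rewrite systems are confluent,
and definable function symbols can be eliminated.

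\section{Deduction modulo}

We use many-sorted intuitionistic predicate logic, together with a
congruence $\equiv$ generated by rules that rewrite terms to terms and
atomic propositions to propositions. The propositions $\top$ and $\bot$
are not counted as atomic. We write $(t/x)A$ for substitution, and bound
variables are always renamed so as to be fresh.

\begin{definition}[Proof-terms]
The judgement $\Gamma \vdash \pi : A$ is defined by the rules of
Figure~\ref{rules}. The proof-terms $I$, $\lambda\alpha\,\pi$,
$\langle\pi,\sigma\rangle$, $i(\pi)$, $j(\pi)$, $\lambda x\,\pi$ and
$\langle t,\pi\rangle$ are called \emph{introductions}.
\end{definition}

In \cite{DWHA} conversion is built into each rule. Stating it as a
separate rule does not change the derivable judgements.

\begin{figure}[t]
\small
\begin{gather*}
\frac{(\alpha:A) \text{ in } \Gamma}{\Gamma\vdash\alpha:A}\qquad
\frac{\Gamma\vdash\pi:A\quad A\equiv B}{\Gamma\vdash\pi:B}\qquad
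\frac{}{\Gamma\vdash I:\top}\qquad
\frac{\Gamma\vdash\pi:\bot}{\Gamma\vdash\delta_\bot(\pi):A}\\[1.5mm]
\frac{\Gamma,\alpha:A\vdash\pi:B}{\Gamma\vdash\lambda\alpha\,\pi:A\Ra B}\qquad
\frac{\Gamma\vdash\pi:A\Ra B\quad\Gamma\vdash\sigma:A}
     {\Gamma\vdash(\pi~\sigma):B}\\[1.5mm]
\frac{\Gamma\vdash\pi:A\quad\Gamma\vdash\sigma:B}
     {\Gamma\vdash\langle\pi,\sigma\rangle:A\wedge B}\qquad
\frac{\Gamma\vdash\pi:A\wedge B}{\Gamma\vdash\fst(\pi):A}\qquad
\frac{\Gamma\vdash\pi:A\wedge B}{\Gamma\vdash\snd(\pi):B}\\[1.5mm]
\frac{\Gamma\vdash\pi:A}{\Gamma\vdash i(\pi):A\vee B}\qquad
\frac{\Gamma\vdash\pi:B}{\Gamma\vdash j(\pi):A\vee B}\\[1.5mm]
\frac{\Gamma\vdash\pi:A\vee B\quad\Gamma,\alpha:A\vdash\rho_1:C\quad
      \Gamma,\beta:B\vdash\rho_2:C}
     {\Gamma\vdash\delta(\pi,\alpha\rho_1,\beta\rho_2):C}\\[1.5mm]
\frac{\Gamma\vdash\pi:A}{\Gamma\vdash\lambda x\,\pi:\fa x\,A}
  ~x\notin FV(\Gamma)\qquad
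\frac{\Gamma\vdash\pi:\fa x\,A}{\Gamma\vdash(\pi~t):(t/x)A}\\[1.5mm]
\frac{\Gamma\vdash\pi:(t/x)A}{\Gamma\vdash\langle t,\pi\rangle:\ex x\,A}\qquad
\frac{\Gamma\vdash\pi:\ex x\,A\quad\Gamma,\alpha:A\vdash\rho:C}
     {\Gamma\vdash\delta_\ex(\pi,x\alpha\rho):C}~x\notin FV(\Gamma,C)
\end{gather*}
\caption{Natural deduction modulo, with proof-terms}
\label{rules}
\end{figure}

\begin{definition}[Reduction]
The relation $\red$ contracts, anywhere in a proof-term, one of the
following redexes.
$$\begin{array}{l@{\qquad}l}
((\lambda\alpha\,\pi)~\sigma) \red (\sigma/\alpha)\pi &
((\lambda x\,\pi)~t) \red (t/x)\pi\\
\fst(\langle\pi,\sigma\rangle) \red \pi &
\snd(\langle\pi,\sigma\rangle) \red \sigma\\
\delta(i(\sigma),\alpha\rho_1,\beta\rho_2) \red (\sigma/\alpha)\rho_1 &
\delta(j(\sigma),\alpha\rho_1,\beta\rho_2) \red (\sigma/\beta)\rho_2\\
\delta_\ex(\langle t,\sigma\rangle,x\alpha\rho) \red (t/x,\sigma/\alpha)\rho
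\end{array}$$
A proof-term $\pi$ is \emph{strongly normalizing} (SN) if the reduction
sequences starting from it have a maximal length, written $\ell(\pi)$.
\end{definition}

\section{Arithmetic in deduction modulo}

\subsection{Heyting arithmetic}

\begin{definition}[HA]
The theory HA has the symbols $0$, $S$, $+$, $\times$ and $=$. Its
axioms are the equality axioms for these symbols and the universal
closures of
$$S(x)=S(y)\Ra x=y \qquad 0=S(x)\Ra\bot$$
$$0+y=y \qquad S(x)+y=S(x+y) \qquad 0\times y=0 \qquad
S(x)\times y=x\times y+y$$
$$(0/x)P\Ra\fa y\,((y/x)P\Ra(S(y)/x)P)\Ra\fa n\,(n/x)P$$
\end{definition}

\subsection{The theory \HAmod}

\begin{definition}[\HAmod\ \cite{DWHA}]
There are two sorts, $\iota$ for individuals and $\kappa$ for classes.
Call \emph{arithmetical} the propositions of the one-sorted language
$0$, $S$, $\Pred$, $+$, $\times$, $=$, $\Null$, $N$ over $\iota$. The
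full language also has a predicate $\in$ between individuals and classes
and, for each arithmetical $P$ and each list of distinct variables
$x,\bar y$ containing the free variables of $P$, a \emph{class symbol}
$f_{x,\bar y,P}$. This symbol takes one individual for each variable of
$\bar y$ and returns a class. For a class term $c$, put
$$H(c) ~=~ \fa y\,(N(y)\Ra y\in c\Ra S(y)\in c)$$
The theory has no axiom, and its rewrite rules are
$$y=z \lra \fa p\,(y\in p\Ra z\in p) \qquad
N(n) \lra \fa p\,(0\in p\Ra H(p)\Ra n\in p)$$
$$x\in f_{x,\bar y,P}(\bar y) \lra P$$
$$\begin{array}{r@{~\lra~}l@{\qquad\qquad}r@{~\lra~}l}
\Pred(0) & 0 & \Pred(S(x)) & x\\
\Null(0) & \top & \Null(S(x)) & \bot\\
0+y & y & S(x)+y & S(x+y)\\
0\times y & 0 & S(x)\times y & x\times y+y
\end{array}$$
\end{definition}

We abbreviate $f_{x,\bar y,P}$ to $f_P$ and $(t/x,\bar u/\bar y)P$ to
$P[t,\bar u]$. A class term is either a variable or of the form
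$f_P(\bar u)$, and terms of sort $\iota$ contain no class term.

\begin{definition}[Rank]
The \emph{rank} of a proposition is the pair $(e,k)$, where $e$ is $1$
if the symbol $\in$ occurs in it and $0$ otherwise, and $k$ is its number
of connectives and quantifiers. Ranks are ordered lexicographically.
\end{definition}

The index $P$ of a symbol $f_P$ is not counted, so substituting terms,
of either sort, does not change the rank. Hence the components of a
proposition and all their instances have a smaller rank than this
proposition. Also, $P[t,\bar u]$ has a smaller rank than
$t\in f_P(\bar u)$.

\begin{proposition}\label{confusion}
\begin{enumerate}
\item Congruent non-atomic propositions have the same main connective or
quantifier, and congruent components.
\item If $p$ is a variable, then $t\in p$ is congruent to no non-atomic
proposition, and $(t\in p)\equiv(u\in p)$ implies $t\equiv u$.
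\item If $\Gamma\vdash\pi:A$ and $\pi\red\pi'$, then $\Gamma\vdash\pi':A$.
\end{enumerate}
\end{proposition}

\begin{proof}
The left-hand sides of the rules are linear and do not overlap. Such a
combinatory reduction system is confluent \cite{KOR}, so congruent
propositions have a common reduct. As a non-atomic proposition can be
rewritten only in its components, and $t\in p$ only in $t$, we get 1
and~2. By 1, in a well-typed redex, the introduced and the eliminated
propositions have congruent components. Thus the contractum is typed by
substitution and conversion, which gives~3. \qed
\end{proof}

\section{Conservativity}

\begin{definition}[Relativization]
For a proposition $A$ of HA, $|A|$ is obtained by replacing each
$\fa x\,B$ by $\fa x\,(N(x)\Ra B)$ and each $\ex x\,B$ by
$\ex x\,(N(x)\wedge B)$.
\end{definition}

\subsection{From HA to \HAmod}

This direction is a verification, essentially the one made in
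\cite{DWHA}.

\begin{proposition}\label{extension}
If a closed proposition $A$ is provable in HA, then $|A|$ is provable in
\HAmod.
\end{proposition}

\begin{proof}
Let $P$ be arithmetical. Instantiating $p$ by $f_P(\bar y)$ in the rules
for $=$ and $N$ gives
$$t=u\Ra(t/x)P\Ra(u/x)P$$
$$N(n)\Ra(0/x)P\Ra\fa y\,(N(y)\Ra(y/x)P\Ra(S(y)/x)P)\Ra(n/x)P$$
The second scheme yields the relativized induction axioms. The term
$\lambda p\,\lambda\alpha\,\alpha$ proves $t=t$, and with the first
scheme this yields the equality axioms. The equations for $+$ and
$\times$ are congruent to instances of $t=t$. The first scheme also gives
$$S(x)=S(y)\Ra x=\Pred(S(x))\Ra x=\Pred(S(y))$$
$$0=S(x)\Ra\Null(0)\Ra\Null(S(x))$$
and hence the two axioms on $S$. So the relativization of each axiom is
provable.

The term $\lambda p\,\lambda\alpha\,\lambda\beta\,\alpha$ proves $N(0)$,
and $\lambda\gamma\,\lambda p\,\lambda\alpha\,\lambda\beta\,
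(\beta~x~\gamma~(\gamma~p~\alpha~\beta))$ proves $N(x)\Ra N(S(x))$. From
$N(x)$ and $N(y)$ we get $N(x+y)$, and then $N(x\times y)$, by induction
on $x$. Thus $N(\bar x)\vdash N(t)$ for each term $t$ of HA with
variables among $\bar x$. By induction on derivations, if
$\Gamma\vdash B$ is derivable in predicate logic and has its free
variables among $\bar x$, then $N(\bar x),|\Gamma|\vdash|B|$ is derivable
in \HAmod: the quantifier rules use $N(t)$, and a superfluous hypothesis
$N(z)$ is removed by substituting $0$ for $z$. \qed
\end{proof}

\subsection{From \HAmod\ to HA}

Let \HApred\ be HA with the symbol $\Pred$, the axioms $\Pred(0)=0$ and
$\fa x\,\Pred(S(x))=x$, and equality and induction for the larger
language. It is conservative over HA, by the following textbook fact
\cite[\S74]{Kleene}, \cite[Chapter~2]{TvD}. If an intuitionistic theory
with equality proves $\fa x\,\ex! y\,G(x,y)$, then adding a function
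symbol $g$, its equality axiom and $\fa x\,G(x,g(x))$ is conservative,
and each proposition becomes provably equivalent to one without $g$. We
take $(x=0\wedge y=0)\vee x=S(y)$ for $G$. The two equations follow from
$\fa x\,G(x,\Pred(x))$, and the new induction axioms are equivalent to old
ones.

Now let $F$ be a finite set of class symbols containing $f_{x,w,\,w=x}$.
An \emph{$F$-proposition} is a proposition with no free class variable
and with all its class symbols in $F$.

\begin{definition}[Translation]
Each $F$-proposition $B$ is translated to a proposition $B^\circ$ of
\HApred, by induction on its rank. The translation commutes with the
connectives and with the quantifiers of sort $\iota$, and
$$(t=u)^\circ ~=~ (t=u) \qquad \Null(t)^\circ ~=~ (t=0) \qquad
N(t)^\circ ~=~ \top$$
$$(t\in f_P(\bar u))^\circ ~=~ P[t,\bar u]^\circ$$
$$(\fa p\,B)^\circ = \bigwedge_{f\in F}\fa\bar y\,((f(\bar y)/p)B)^\circ
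\qquad
(\ex p\,B)^\circ = \bigvee_{f\in F}\ex\bar y\,((f(\bar y)/p)B)^\circ$$
where the variables $\bar y$ are fresh.
\end{definition}

By the same induction, $((t/z)B)^\circ=(t/z)B^\circ$ when $z$ has sort
$\iota$.

\begin{proposition}\label{steps}
If $B$ and $C$ are $F$-propositions and $B$ rewrites to $C$ in one step,
then \HApred\ proves $B^\circ\Leftrightarrow C^\circ$.
\end{proposition}

\begin{proof}
By induction on the rank of $B$. If $B$ is not atomic, we apply the
induction hypothesis to the rewritten component, or to its instances. If
$B$ is atomic and the step rewrites a term $t$ to $u$, then \HApred\
proves $t=u$, and we conclude because the translation commutes with
substitution. The two sides of the rule for $\in$ have the same
translation. The rules for $\Null$ become $0=0\Leftrightarrow\top$ and
$S(t)=0\Leftrightarrow\bot$. The rules for $=$ and $N$ become
$$t=u ~\Leftrightarrow~ \bigwedge_{f_P\in F}\fa\bar y\,
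(P^\circ[t,\bar y]\Ra P^\circ[u,\bar y])$$
$$\top ~\Leftrightarrow~ \bigwedge_{f_P\in F}\fa\bar y\,
\big(P^\circ[0,\bar y]\Ra
\fa z\,(\top\Ra P^\circ[z,\bar y]\Ra P^\circ[S(z),\bar y])\Ra
P^\circ[t,\bar y]\big)$$
In the first, $t=u$ implies each conjunct, and the conjunct
$\fa w\,(w=t\Ra w=u)$ implies $t=u$. In the second, each conjunct follows
from an induction axiom. \qed
\end{proof}

\begin{theorem}[Conservativity]
A closed proposition $A$ is provable in HA if and only if $|A|$ is
provable in \HAmod.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{extension}. For the other, take a
derivation of $|A|$, with each conversion written out as a chain of
forward and backward rewrite steps. Let $F$ consist of $f_{x,w,\,w=x}$ and
of the class symbols that occur in this derivation. Call a substitution
$\theta$ of terms for variables \emph{closing} if it maps each class
variable of the derivation to a term $f(\bar u)$ with $f\in F$. We show,
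by induction on the derivation, that for each of its sequents
$\Gamma\vdash B$ and each closing $\theta$, the sequent
$(\theta\Gamma)^\circ\vdash(\theta B)^\circ$ is provable in \HApred.

Conversion is handled by Proposition~\ref{steps}. The axiom rule and the
rules for the connectives and for the quantifiers of sort $\iota$ are
translated to themselves. In a $\fa$-elimination or an
$\ex$-introduction with a class term $c$, the term $\theta c$ has the
form $f(\bar u)$ with $f\in F$. We select the conjunct or disjunct of
index $f$ and instantiate $\bar y$ by $\bar u$. In a $\fa$-introduction
or an $\ex$-elimination with a class variable $p$, we use the induction
hypothesis once for each $f\in F$, with $\theta$ modified to map $p$ to
$f(\bar y)$, where $\bar y$ is fresh. By the side condition on $p$, this
does not change $\theta\Gamma$, nor the conclusion of the
$\ex$-elimination. We then introduce $\fa\bar y$ and the conjunction, or
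eliminate the disjunction and $\ex\bar y$.

Thus \HApred\ proves $|A|^\circ$. This proposition is $A$ with some
``$\top\Ra$'' and ``$\top\wedge$'' inserted. Hence $A$ is provable in
\HApred, and so in HA. \qed
\end{proof}

\section{A predicative cut elimination proof}

\subsection{Head reduction}

In this section only, we add a proof-term $\star$, with the typing rule
$\Gamma\vdash\star:A$ for every $A$ and with no reduction rule. This
spares us the management of contexts: a \emph{proof of $A$} now means a
proof-term $\pi$ such that $\vdash\pi:A$ in the empty context. Both $\pi$
and $A$ may have free variables of sort $\iota$ or $\kappa$.

Subterms and sizes refer to proof-terms only: terms of sort $\iota$ and
$\kappa$ are not counted. Reduction is stable under substitution, so a
proof-term that has an SN instance is SN. Substituting $\star$ for proof
variables creates no redex, so it changes neither $\ell$ nor the size.

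\begin{definition}[Inert term, head step]
\emph{Elimination contexts} are defined by
$$E ::= [\,] \mid (E~\pi) \mid (E~t) \mid \fst(E) \mid \snd(E) \mid
\delta(E,\alpha\rho_1,\beta\rho_2) \mid \delta_\ex(E,x\alpha\rho)$$
A proof-term is \emph{inert} if it is SN and has the form $E[\star]$ or
$E[\delta_\bot(\rho)]$. We write $E[r]\hd E[r']$ when $r$ is a redex
whose immediate subterms are SN and $r'$ is its contractum.
\end{definition}

Note that $\pi\hd\pi'$ implies $E[\pi]\hd E[\pi']$. By
Proposition~\ref{confusion}(1), a well-typed elimination of an
introduction is a redex. Hence a well-typed proof-term is either an
introduction or of the form $E[h]$, where $h$ is $\star$, a term
$\delta_\bot(\rho)$, a redex or a proof variable.

\begin{proposition}\label{sn}
\begin{enumerate}
\item An introduction, or a term of the form $E[\star]$ or
$E[\delta_\bot(\rho)]$, is SN if its immediate subterms are.
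\item If $\pi\hd\pi'$ and $\pi'$ is SN, then $\pi$ is SN.
\item If $\pi$ is SN and $z$ is a fresh term or proof variable, then
$(\pi~z)$ is SN.
\end{enumerate}
\end{proposition}

\begin{proof}
1. These forms are preserved by reduction and are not redexes, so all
steps take place in the immediate subterms.

2. Let $\pi=E[r]$ and $\pi'=E[r']$. The immediate subterms of $r$ are SN,
and so are the proof-terms occurring in $E$, as they are subterms of
$\pi'$. Thus a reduction from $\pi$ makes a bounded number of steps
before it contracts the head redex, and the result of this contraction is
a reduct of $\pi'$.

3. A reduction from $(\pi~z)$ stays inside $\pi$ until it performs a step
$((\lambda z\,\rho)~z)\red\rho$. Then $\rho$ is a subterm of a reduct of
$\pi$. \qed
\end{proof}

\subsection{Reducible proofs}

\begin{definition}[Reducibility]\label{reducible}
The set $R(A)$ of \emph{reducible} proofs of $A$ is defined by induction
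on the rank of $A$. A proof $\pi$ of $A$ belongs to $R(A)$ under the
following condition.
\begin{itemize}
\item If $A$ is $\top$, $\bot$, $\Null(t)$, $t=u$, $N(t)$, or $t\in p$
with $p$ a variable: $\pi$ is SN.
\item If $A$ is $t\in f_P(\bar u)$: $\pi\in R(P[t,\bar u])$.
\item If $A$ is $B\Ra C$: $(\pi~\sigma)\in R(C)$ for all $\sigma\in R(B)$.
\item If $A$ is $\fa x\,B$: $(\pi~t)\in R((t/x)B)$ for all terms $t$ of
the sort of $x$.
\item If $A$ is $B\wedge C$: $\fst(\pi)\in R(B)$ and $\snd(\pi)\in R(C)$.
\item If $A$ is $B\vee C$: $\pi\hd^*\mu$, where $\mu$ is inert, or is
$i(\sigma)$ with $\sigma\in R(B)$, or is $j(\sigma)$ with
$\sigma\in R(C)$.
\item If $A$ is $\ex x\,B$: $\pi\hd^*\mu$, where $\mu$ is inert, or is
$\langle t,\sigma\rangle$ with $\sigma\in R((t/x)B)$.
\end{itemize}
\end{definition}

\begin{proposition}\label{basic}
Let $\pi$ be a proof of $A$.
\begin{enumerate}
\item If $\pi\in R(A)$, then $\pi$ is SN.
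\item If $\pi$ is inert, then $\pi\in R(A)$. In particular
$\star\in R(A)$.
\item If $\pi\hd\pi'$ and $\pi'\in R(A)$, then $\pi\in R(A)$.
\item Replacing terms of sort $\iota$ in $A$ by congruent ones does not
change $R(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By induction on the rank of $A$. We begin with 1, 2 and 3. For the first
clause of the definition, only 3 needs an argument, which is
Proposition~\ref{sn}(2). For the second clause they are the induction
hypothesis. For $\Ra$, $\fa$ and $\wedge$, we get 1 because
$(\pi~\star)$, $(\pi~x)$ or $\fst(\pi)$ is reducible at a smaller rank,
hence SN. We get 2 and 3 because applying to a reducible (hence SN)
proof, applying to a term and projecting preserve both inertness and
$\hd$. For $\vee$ and $\ex$, 2 and 3 hold by definition, and 1 follows
from Proposition~\ref{sn}(1,2).

For 4, the two propositions have the same proofs and fall under the same
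clause. This clause refers to propositions of smaller rank that again
differ only by congruent terms. \qed
\end{proof}

\subsection{The rewrite rules}

We have to show that an SN proof of $t=u$ or of $N(t)$ is reducible for
the proposition to which it rewrites. The point is that, as long as the
class is a variable $p$, the hypotheses $s\in p$ and $H(p)$ can be used
in very few ways.

\begin{proposition}\label{key}
Let $p$ be a class variable, $s$ a term of sort $\iota$ and $\Delta$ the
context $\alpha:s\in p,\ \beta:H(p)$. Let $c$ be a class term,
$\sigma\in R(s\in c)$, $\tau\in R(H(c))$, and let $\theta$ be the
substitution $(c/p,\sigma/\alpha,\tau/\beta)$. If $\Delta\vdash\pi:B$ and
$\pi$ is SN, then $\theta\pi$ is SN. If moreover $B$ has the form
$t\in p$, then $\theta\pi\in R(t\in c)$.
\end{proposition}

\begin{proof}
By substitution, $\theta\pi$ is a proof of $(c/p)B$. We argue by
induction on $\ell(\pi)$ and then on the size of $\pi$, for all $B$ at
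once.

First, $\theta\rho$ is SN for every proper subterm $\rho$ of $\pi$.
Indeed, replace by $\star$ the proof variables of $\rho$ that are bound
above it in $\pi$. The resulting term $\rho_0$ is typed in $\Delta$, it is
smaller than $\pi$, and $\ell(\rho_0)\leq\ell(\pi)$. So $\theta\rho_0$ is
SN, and it is an instance of $\theta\rho$. We now consider the form of
$\pi$.
\begin{itemize}
\item If $\pi$ is an introduction, then $\theta\pi$ is SN by
Proposition~\ref{sn}(1), and $B$ is not of the form $t\in p$ by
Proposition~\ref{confusion}(2).

\item If $\pi$ is $E[\star]$ or $E[\delta_\bot(\rho)]$, then $\theta\pi$
is inert by Proposition~\ref{sn}(1), hence SN and reducible.

\item If $\pi$ is $E[r]$, where $r$ is a redex with contractum $r'$, then
$\theta\pi\hd\theta(E[r'])$. The induction hypothesis applies to
$\Delta\vdash E[r']:B$, and we conclude with Propositions~\ref{sn}(2)
and~\ref{basic}(3).

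\item If $\pi$ is $E[\alpha]$, then $E$ is empty by
Proposition~\ref{confusion}(2). So $\theta\pi=\sigma$ is in $R(s\in c)$,
and is SN. If $B$ is $t\in p$, then $t\equiv s$ and
Proposition~\ref{basic}(4) applies.

\item If $\pi$ is $E[\beta]$, then by Proposition~\ref{confusion}(1,2) it
is one of
$$\beta \qquad (\beta~u) \qquad (\beta~u~\rho) \qquad
(\beta~u~\rho~\rho')$$
where $\Delta\vdash\rho:N(u)$ and $\Delta\vdash\rho':u\in p$. The term
$\theta\rho$ is an SN proof of $N(u)$, so \emph{by definition} it is in
$R(N(u))$. By induction hypothesis, $\theta\rho'\in R(u\in c)$. As
$\tau\in R(H(c))$, the term $\theta\pi$ is reducible, hence SN, in each
of the four cases. Only in the last one can $B$ be $t\in p$. Then
$t\equiv S(u)$ and $\theta\pi\in R(S(u)\in c)=R(t\in c)$. \qed
\end{itemize}
\end{proof}

\begin{proposition}\label{invariance}
If $A\equiv B$, then $R(A)=R(B)$.
\end{proposition}

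\begin{proof}
The two propositions have the same proofs. We may assume that $A$
rewrites to $B$ in one step, and argue by induction on the rank of $A$.
If $A$ is not atomic, we apply the induction hypothesis to the rewritten
component, or to its instances. A step inside a term is covered by
Proposition~\ref{basic}(4), and the rules for $\in$ and $\Null$ by
Definition~\ref{reducible}.

In the two remaining cases, $R(A)$ is the set of all SN proofs of $A$, so
it contains $R(B)$. Conversely, let $\pi$ be an SN proof of $A$, let $c$
be a class term and let $p$ be fresh.

If $A$ is $N(t)$, we need $(\pi~c~\sigma~\tau)\in R(t\in c)$ for all
$\sigma\in R(0\in c)$ and $\tau\in R(H(c))$. The term
$(\pi~p~\alpha~\beta)$ is SN by Proposition~\ref{sn}(3), and we apply
Proposition~\ref{key} to it, with $0$ for $s$.

If $A$ is $t=u$, we need $(\pi~c~\sigma)\in R(u\in c)$ for all
$\sigma\in R(t\in c)$. We apply Proposition~\ref{key} in the same way to
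$(\pi~p~\alpha)$, with $t$ for $s$ and $\star$ for $\tau$. \qed
\end{proof}

\subsection{Normalization}

\begin{proposition}\label{adequacy}
Assume $\Gamma\vdash\pi:A$. Let $\theta$ substitute terms for term
variables and, for each $\alpha:B$ in $\Gamma$, an element of
$R(\theta B)$ for $\alpha$. Then $\theta\pi\in R(\theta A)$.
\end{proposition}

\begin{proof}
By induction on the derivation. The term $\theta\pi$ and all its reducts
are proofs of $\theta A$. For each premise of the last rule, with
proof-term $\rho$, the term $\theta\rho$ is SN. To see this, apply the
induction hypothesis, mapping a discharged hypothesis to $\star$ and a
bound term variable to itself.

The axiom rule is the assumption on $\theta$, and conversion is
Proposition~\ref{invariance}. The term $I$ is SN, and the terms $\star$
and $\delta_\bot(\theta\rho)$ are inert. The eliminations of $\Ra$, $\fa$
and $\wedge$ and the introductions of $\vee$ and $\ex$ preserve
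reducibility by definition.

For the introductions of $\Ra$, $\fa$ and $\wedge$, we have the head
steps
$$\begin{array}{l@{\qquad}l}
((\lambda\alpha\,\theta\rho)~\sigma)\hd(\theta,\sigma/\alpha)\rho &
((\lambda x\,\theta\rho)~t)\hd(\theta,t/x)\rho\\
\fst(\langle\theta\rho_1,\theta\rho_2\rangle)\hd\theta\rho_1 &
\snd(\langle\theta\rho_1,\theta\rho_2\rangle)\hd\theta\rho_2
\end{array}$$
for every reducible argument $\sigma$ and every term $t$. The right-hand
sides are reducible by induction hypothesis (recall that $x$ is not free
in $\Gamma$). By Proposition~\ref{basic}(3), so are the left-hand sides,
as required.

For the eliminations of $\vee$ and $\ex$, write
$\theta\pi=E[\theta\rho]$, where $\rho$ is the proof-term of the major
premise. By induction hypothesis, $\theta\rho\hd^*\mu$ with $\mu$ as in
Definition~\ref{reducible}, and so $\theta\pi\hd^*E[\mu]$. If $\mu$ is
inert, so is $E[\mu]$. Otherwise $\mu$ is $i(\sigma)$, $j(\sigma)$ or
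$\langle t,\sigma\rangle$ with $\sigma$ reducible. Then one head step
leads from $E[\mu]$ to $(\theta,\sigma/\alpha)\rho'$ or to
$(\theta,t/x,\sigma/\alpha)\rho'$, where $\rho'$ is the selected branch
and $\alpha$ its discharged hypothesis. This term is in $R(\theta A)$ by
induction hypothesis, as $x$ is free neither in $\Gamma$ nor in $A$. We
conclude with Proposition~\ref{basic}(2,3). \qed
\end{proof}

\begin{theorem}[Normalization]
If $\Gamma\vdash\pi:A$ in \HAmod, then $\pi$ is strongly normalizing. In
particular, every provable sequent has a cut free proof.
\end{theorem}

\begin{proof}
Let $\theta$ replace each hypothesis of $\Gamma$ by $\star$. By
Propositions~\ref{adequacy} and~\ref{basic}, $\theta\pi$ is SN, and hence
so is $\pi$. By Proposition~\ref{confusion}(3), a normal form of $\pi$
proves the same sequent in \HAmod. \qed
\end{proof}

\begin{remark}[Predicativity]
Definition~\ref{reducible} consists of two successive recursions on the
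natural numbers, the first for the propositions without $\in$ and the
second for the others. Each clause refers to sets that are already
defined and quantifies only over finite syntactic objects. In particular,
a class quantifier ranges over class \emph{terms}. No step of the proof
quantifies over sets of proof-terms.
\end{remark}

\begin{remark}[The role of typing]
In a pre-model, where proof-terms are untyped, $N(t)$ cannot be
interpreted by the set of all SN terms. Indeed,
$\lambda p\,\lambda\alpha\,\lambda\beta\,(\alpha~\alpha)$ is normal, but
it loops when applied to the class defined by $\top$, to the normal term
$\lambda\gamma\,(\gamma~\gamma)$ and to a variable. Such terms are what
Proposition~\ref{confusion}(2) excludes.
\end{remark}

\begin{remark}[The variant with iteration]
Both theorems also hold for the variant of \cite{DWHA} in which the
premise $N(y)$ is removed from $H(c)$. In Proposition~\ref{key} the
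argument $\rho$ of $\beta$ disappears, and in Proposition~\ref{steps} a
premise $\top$ disappears. In Proposition~\ref{extension}, induction for
$P$ is obtained from the class defined by $N(x)\wedge P$, as noted in
\cite{DWHA}.
\end{remark}

\end{document}
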